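# Newton's body of least resistance is developable outside a closed null set

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove partial regularity for Newton's problem of minimal resistance among convex bodies. For every convex base and every height, every minimizer is locally $C^{1,1}$ and developable outside a closed set of measure zero. In particular its singular set is nowhere dense, as conjectured by Plakhov. Almost every point of the optimal surface lies in a planar facet or on a straight ruling that satisfies a strict angle condition. We also show that an optimal body has no smooth curved conical part. No regularity or symmetry is assumed.

## 1. Introduction

Let $\Omega\subset\mathbb R^2$ be bounded, open and convex, and let $M>0$. Consider the problem

$$\text{minimize } J(u)=\int_\Omega f(\nabla u)\,dx\quad\text{among convex } u:\Omega\to[0,M].\tag{P}$$

For $f(p)=(1+|p|^2)^{-1}$ this is Newton's problem as posed by Buttazzo and Kawohl [4], with the nose pointing down.

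We extend $u$ to $\overline\Omega$ by lower semicontinuity, and by $+\infty$ outside. Let $\ell_p$ be the supporting affine function of slope $p$. The *contact set* $\Gamma(p)=\{u=\ell_p\}$ is a point, a segment (a *ruling*), or a convex set with interior (a *facet*). A point of $\Omega$ is *singular* if $u$ is not differentiable there. It is *extreme* if it is not interior to a segment on which $u$ is affine.

### Previous results

Computations [6, 14] suggest that the optimal surface consists of planar and ruled pieces joined along curved creases. The rigorous results on this picture are as follows.

- Minimizers exist and satisfy $|\nabla u|\in\{0\}\cup[1,\infty)$ a.e. (Buttazzo–Ferone–Kawohl [3]). If the flat nose has interior, the lateral slope tends to $1$ at almost every point of its edge (Plakhov [10]).
- One has $\det D^2u=0$ on any open set where $u$ is $C^2$ (Brock–Ferone–Kawohl [2]). There is no open set on which $u$ is strictly convex (Lachand-Robert–Peletier [7]).
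- Extreme points lie in the closure of the singular set (Plakhov [11, 12]).
- For a circular base, conical parts resting on the base circle are not optimal if they satisfy a certain inequality (Lokutsievskiy–Wachsmuth–Zelikin [8]).

The developability statements in [2, 11, 12] apply only on open sets where $u$ is already known to be $C^1$. No such open set was known to exist on the lateral surface. Plakhov writes in [12]: "nothing is known about the set of singular points. We cannot even guarantee that it is not dense in the graph." He conjectures there that it is closed and nowhere dense.

### New results

Write $H[e]=e\cdot He$ for a symmetric matrix $H$. Call a ruling $\Gamma(p)$ with unit normal $n$ *positive* if $D^2f(p)[n]>0$.

Throughout, $f\in C^3(\mathbb R^2)$ is bounded together with its derivatives up to order three, $u$ solves (P), and

$$\det D^2f(\nabla u(x))\ne0\quad\text{for a.e. } x \text{ with } \nabla u(x)\neq0.\tag{N}$$

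For Newton's integrand, $\det D^2f(p)=4(1-3|p|^2)(1+|p|^2)^{-5}$. By the gradient condition of [3], **these assumptions hold for every solution of Newton's problem.**

**Theorem 1.** *There is a relatively closed set $Z\subset\Omega$ of Lebesgue measure zero such that:*

*(a) $u\in C^{1,1}_{\rm loc}(\Omega\setminus Z)$.*

*(b) Every point of $\Omega\setminus Z$ is interior to a segment along which $u$ is affine and the tangent plane is constant.*

*Moreover:*

*(c) Almost every point of $\Omega$ is interior to a facet or to a positive ruling.*

For Newton's integrand, positivity means $4(\nabla u\cdot n)^2>1+|\nabla u|^2$. Thus in $\Omega$ these rulings make an angle of less than $60^\circ$ with the level curves.

By (b), $\nabla u(\Omega\setminus Z)$ consists of singular points of the Legendre transform of $u$. These lie on countably many Lipschitz curves [1]. Hence the Gauss curvature measure vanishes off $Z$, and the surface area measure of an optimal body is carried by countably many Lipschitz curves on the sphere.

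**Theorem 2.** *(a) For almost every $x$ with $D^2u(x)\neq0$, each endpoint of the ruling through $x$ is singular or lies on $\partial\Omega$.*

*(b) Let $\Delta\subset\Omega$ be an open triangle with a vertex $y\in\Omega$. If $u$ is affine on every segment from $y$ to a point of $\Delta$, then $D^2u=0$ a.e. in $\Delta$.*

Part (b) excludes every smooth non-planar conical part with apex in $\Omega$. It removes the inequality, and the restriction to cones over a base circle, from [8].

Theorem 1 proves the nowhere-density part of Plakhov's conjecture in a stronger form. We do not prove that the singular set itself is closed or that $u$ is $C^2$ off $Z$. The exact optimal shape remains unknown.

Condition (N) cannot simply be dropped. Let $f\ge0$ vanish on the unit circle, let $\partial\Omega$ have a dense set of corners, and let $M$ be large. Then $M-\operatorname{dist}(x,\partial\Omega)$ is a minimizer with dense singular set. Indeed, on a disc free of singular points, the nearest-point projection to $\partial\Omega$ would be continuous and nonconstant. Its image would contain a corner, which is never a nearest point.

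### Plan

A comparison using Monge–Ampère measures shows that a positive ruling has a lens free of extreme points beside it (Lemma 5). This leads to regularity near such rulings (Proposition 6).

The main step is to show that positive rulings and facets fill almost all of $\Omega$ (Proposition 7). At a density point of the remaining set there is no room for large lenses. After an affine blow-up, this forces a sign on the Euler–Lagrange expression. A perturbation of the Legendre transform forces the opposite sign.

## 2. Tools from convex analysis

Minimality is not used in this section. Let $h=u^*$ be the Legendre transform. It is Lipschitz on $\mathbb R^2$, and $\partial h(p)=\Gamma(p)$. Open discs are denoted $B_r$ or $B_r(y)$. The letters $c,C$ denote positive constants that may change from line to line.

We freely use Alexandrov's theorem on twice differentiability, upper semicontinuity of subdifferentials, and the theorems of John and Straszewicz.

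If $u$ is affine on a segment, any contact set meeting the relative interior of that segment contains all of it. In particular, the extreme points of a contact set that lie in $\Omega$ are extreme points of $u$.

**Lemma 1.** *The boundaries of facets and the endpoints of rulings form a null set.*

*Proof.* There are only countably many facets. Distinct rulings have disjoint relative interiors. Each such relative interior crosses some strip $\{|x_i-s_0|\le\delta\}$ with $s_0,\delta$ rational.

Fix one strip, say $\{|x_2|\le\delta\}$. The rulings crossing it lie on lines $x_1=y+k(y)x_2$, and disjointness gives $|k(y)-k(y')|\le|y-y'|/\delta$. Their endpoints are the image under the locally Lipschitz map $(y,s)\mapsto(y+k(y)s,s)$ of an analytic set with at most two points for each $y$. That set is null by Fubini's theorem. ∎

### Minty coordinates

Each $\xi\in\mathbb R^2$ has a unique decomposition $\xi=X(\xi)+P(\xi)$ with $P(\xi)\in\partial u(X(\xi))$; see [1]. Both maps are $1$-Lipschitz. Almost everywhere, $A=DX$ is symmetric and $0\le A\le I$. Put

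$$G=(I-A)\operatorname{cof}A=\operatorname{cof}A-(\det A)I,\qquad \omega=D^2f(P):G.$$

Then $G\ge0$ and $\operatorname{tr}G\le1$. For Lipschitz $\varphi$ with compact support in $\Omega$,

$$-\int Df(\nabla u)\cdot\nabla\varphi\,dx=\int\varphi(X)\,\omega\,d\xi.\tag{1}$$

For smooth $\varphi$, the area formula turns the left side into $-\int Df(P)\cdot(\operatorname{cof}A)\nabla(\varphi\circ X)\,d\xi$. Integration by parts, using $\operatorname{div}\operatorname{cof}A=0$, gives (1). Lipschitz $\varphi$ follow by approximation.

The same computation works for any $C^2$ integrand. Taking quadratic integrands, and then exchanging $u$ and $h$, gives the identities of measures

$$D^2u=X_\#(G\,d\xi)\ \text{ in }\Omega,\qquad \operatorname{cof}D^2h=P_\#(G\,d\xi).\tag{2}$$

Let $|e|=1$, and let $X$ be differentiable at $\xi$. Suppose that either $X$ is constant on a segment issuing from $\xi$ in direction $e$, or $P$ is constant on a segment issuing from $\xi$ perpendicular to $e$. Then $Ae=0$ or $Ae^\perp=e^\perp$, respectively. In both cases

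$$G=(\operatorname{tr}G)\,e\otimes e,\qquad \omega=(\operatorname{tr}G)\,D^2f(P)[e].\tag{3}$$

The second case occurs whenever $\Gamma(P(\xi))$ contains a segment through $X(\xi)$ with normal $e$.

### Monge–Ampère measures

Write $\mathrm{MA}_v(E)=|\partial v(E)|$. Then $J(u)=\int f\,d\mathrm{MA}_h$. If $v,w$ are convex on an open set, $v-w$ has compact support there, and $\psi\in C^2$, then

$$\int\psi\,d(\mathrm{MA}_v-\mathrm{MA}_w)=\frac12\int(v-w)\,D^2\psi:\operatorname{cof}D^2(v+w).\tag{4}$$

For smooth functions, write $\det D^2v-\det D^2w=\frac12\operatorname{cof}D^2(v+w):D^2(v-w)$ and integrate by parts twice. The general case follows by mollification.

### Sections

A *section* is a nonempty set $S=\{x\in\Omega:u<\ell\}$ with $\ell$ affine. Its *depth* is $\max(\ell-u)$.

**Lemma 2.** *Let $u$ be twice differentiable at $x_0$, and put $p_0=\nabla u(x_0)$. Consider sections $S=\{u<\ell\}$ with $\ell(x_0)\ge u(x_0)$ and depth at most $t$, where $t\to0$.*

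*(a) One has $|\nabla\ell-p_0|\le C\sqrt t$ and $\sup_S\operatorname{dist}(\cdot,\Gamma(p_0))\to0$.*

*(b) If $x_0$ is interior to a ruling and $D^2u(x_0)\ne0$, then $S$ lies within distance $C\sqrt t$ of the line of that ruling.*

*Proof.* For small $z$ we have $(\nabla\ell-p_0)\cdot z\le t+C|z|^2$. Taking $|z|=\sqrt t$ gives the first assertion. Thus $\ell\to\ell_{p_0}$ uniformly on $\Omega$, and the second follows by lower semicontinuity.

For (b), put $x_0=0$ and let the ruling contain $[-re_2,re_2]$. Then $u_{11}(0)>0$. The function $U=u-\ell+t$ is nonnegative and $U(0)\le t$, so $U(\pm re_2)\le2t$.

Let $x\in S$. A convex combination of $x$ with one of $\pm re_2$ has the form $x'=(\lambda x_1,0)$ with $\lambda\ge c$, and $U(x')\le2t$. By (a), $x'\to0$. Hence
$$3t\ge U(x')+U(0)-2U(x'/2)=\big(\tfrac14u_{11}(0)+o(1)\big)|x'|^2.\qquad∎$$

The next lemma is a density theorem for the sections of an arbitrary convex function. Its covering argument is related to the cap coverings of [5].

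**Lemma 3.** *Let $K\subset\overline\Omega$ be compact. For almost every $x\in\Omega$ the following holds. If $S_k\ni x$ are sections and $\sup_{S_k}\operatorname{dist}(\cdot,K)\to0$, then $|S_k\setminus K|/|S_k|\to0$.*

*Proof.* We show that, for $0<\varepsilon<1$ and measurable $E$, the union of all sections with $|S\cap E|\ge\varepsilon|S|$ has area at most $C_\varepsilon|E|$. The lemma follows on taking $E=\{0<\operatorname{dist}(\cdot,K)<\delta\}$ and letting $\delta\to0$.

Let $S$ have depth $d$. Choose an ellipse $\mathcal E$ centred at $0$ and a point $z$ with $z+\mathcal E\subset S\subset z+2\mathcal E$. Define the *core* $S'=z+(1-\varepsilon/4)(S-z)$, so that $|S\setminus S'|\le\varepsilon|S|/2$. With $\lambda=\varepsilon/16$, each $x\in S'$ satisfies
$$x+\lambda(S-S)\subset S,\qquad(\ell-u)(x)\ge\lambda d/2.$$
The second property follows from the first by concavity of $\ell-u$.

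Suppose the cores of $S_1,S_2$ meet at $x$, and $d_2\le d_1$. The function $g(y)=u(x+y)+u(x-y)-2u(x)$ is convex and vanishes at $0$. For $y\in\lambda(S_2-S_2)$ we have $g(y)<2d_2$, so
$$g(\lambda y/2)<\lambda d_1\le2(\ell_1-u)(x).$$
Therefore one of the points $x\pm\lambda y/2$ lies in $S_1$. This gives $S_2-S_2\subset2\lambda^{-2}(S_1-S_1)$, and hence $S_2\subset z_1+C_\varepsilon\mathcal E_1$.

From any finite family of the sections in question, select sections $S_i$ with disjoint cores, greedily in order of decreasing depth. The union of the family has area at most
$$C_\varepsilon\sum|S_i|\le C_\varepsilon\sum|S_i'\cap E|\le C_\varepsilon|E|.$$
Since sections are open, finite families suffice. ∎

## 3. Two optimality conditions

The next two lemmas use only that $u$ is *minimal from above*. This means that $J(v)\ge J(u)$ for every convex $v\ge u$ that equals $u$ outside a compact subset of $\Omega$. Such a $v$ automatically satisfies $0\le v\le M$. Minimality from above is preserved by the affine normalizations of Section 5.

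The first condition is related to the sweeping conditions of Rochet and Choné [13].

**Lemma 4.** *For compact $\Sigma\subset\Omega$, let $W=X^{-1}(\Sigma)$ and $W^\circ=\{\xi:\Gamma(P(\xi))\subset\Sigma\}$. Then*
$$\int_{W^\circ}\omega^+\,d\xi\le\int_W\omega^-\,d\xi.$$

*Proof.* Take $\varphi\in C_c^\infty(\Omega)$ with $0\le\varphi\le1$ and $\varphi=1$ on $\Sigma$. Let $u_t=(u+t\varphi)^{**}$ and $\varphi_t=(u_t-u)/t$. Then $0\le\varphi_t\le\varphi$. Since $(1-\lambda)u+\lambda u_t\le u_{\lambda t}$ for $0<\lambda<1$, the functions $\varphi_t$ increase to a limit $\theta$ as $t\downarrow0$.

For $t<s$,
$$t\int|\nabla\varphi_t|^2=\int\varphi_t\,d\Delta u-\int\varphi_t\,d\Delta u_t\le\int\theta\,d\Delta u-\int\varphi_s\,d\Delta u_t.$$
Letting $t\to0$ and then $s\to0$ shows that $t\int|\nabla\varphi_t|^2\to0$. Taylor's formula and (1) now give
$$0\le\frac{J(u_t)-J(u)}t=-\int\varphi_t(X)\,\omega\,d\xi+o(1).$$
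Thus $\int\theta(X)\,\omega\le0$.

Suppose $\Gamma(p)\subset\Sigma$ and $0<\varepsilon<1$. Then $u-\ell_p$ has a positive lower bound on $\{\varphi\le1-\varepsilon\}$. So $u+t\varphi\ge\ell_p+(1-\varepsilon)t$ for small $t$, and therefore $\theta=1$ on $\Gamma(p)$. It follows that $\int_{W^\circ}\omega^+\le\int\varphi(X)\,\omega^-$. Let $\varphi$ decrease to $1_\Sigma$. ∎

**Lemma 5 (lens lemma).** *Suppose the half-disc $B_r^+=B_r\cap\{x_1>0\}$ has its closure in $\Omega$, and $u$ is affine on its diameter. Suppose $\partial u(B_r^+)$ lies in a compact convex set $\Pi$ on which $D^2f\ge\operatorname{diag}(\alpha,-\beta)$, where $\alpha,\beta>0$. Then $B^+_{\gamma r}$ contains no extreme point, where $\gamma=\alpha/(8\alpha+8\beta)$.*

A symmetric matrix with positive $(1,1)$ entry satisfies such an inequality. The constants depend only on its norm and on a lower bound for that entry.

*Proof.* Define
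$$\psi(x)=\alpha\big(r^2/4-x_2^2\big)+\beta x_1^2-(\alpha+\beta)rx_1,\qquad \Lambda=\{0<x_1<r/2,\ \psi>0\}.$$
Then $B^+_{\gamma r}\subset\Lambda\subset B_r^+$. Also $\psi=0$ on $\partial\Lambda$, except on the segment $I_0=\{0\}\times(-r/2,r/2)$.

Let $v$ be the supremum of the affine functions that are at most $u$ on $\overline\Omega\setminus\Lambda$. Then $v$ is convex, $v\ge u$, and $v=u$ off $\Lambda$. We need three facts.

- $\mathrm{MA}_v(\Lambda)=0$. A plane supporting $v$ in $\Lambda$ also touches it outside $\Lambda$, since otherwise it could be raised. Its slope is therefore a singular point of $v^*$.
- $\mathrm{MA}_v(I_0)=\mathrm{MA}_u(I_0)=0$, because the subgradients on $I_0$ lie on one line.
- $\partial v(\Lambda)\subset\Pi$. Let $x\in\Lambda$, $q\in\partial v(x)$ and $|e|=1$, and let $x+se$ be the first point of $\partial\Lambda$ in direction $e$. Then $s\,q\cdot e\le u(x+se)-u(x)\le s\max_{p\in\Pi}p\cdot e$.

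Put $Q(p)=\frac12(\alpha p_1^2-\beta p_2^2)$. The function $g=f-Q$ has nonnegative Hessian on $\Pi$. Convexity, and (1) applied to $v$ and $g$, give
$$\int\big(g(\nabla u)-g(\nabla v)\big)\ge-\int Dg(\nabla v)\cdot\nabla(v-u)\ge0.$$
For the quadratic part, integration by parts and (4) give
$$\begin{aligned}\int\big(Q(\nabla v)-Q(\nabla u)\big)&=-\tfrac12\int(v-u)(\alpha\partial_{11}-\beta\partial_{22})(v+u)\\&=\tfrac12\int\psi\,d(\mathrm{MA}_v-\mathrm{MA}_u)=-\tfrac12\int_\Lambda\psi\,d\mathrm{MA}_u.\end{aligned}$$
Since $J(v)\ge J(u)$, we conclude that $\mathrm{MA}_u(\Lambda)=0$.

If $\Lambda$ contained an extreme point, Straszewicz's theorem would give $x\in\Lambda$ and $p$ with $\Gamma(p)=\{x\}$. Then $\Gamma(p')\subset\Lambda$ for all $p'$ near $p$, so $\mathrm{MA}_u(\Lambda)>0$, a contradiction. ∎

## 4. Regularity near a positive ruling

**Proposition 6.** *Let $u$ be differentiable at $x_0$, and let $x_0$ be interior to a positive ruling. Then $x_0$ has a neighbourhood that contains no extreme point and on which $u$ is $C^{1,1}$.*

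The $C^{1,1}$ estimate adapts a cutting argument of Caffarelli and Lions for convex integrands; see [9].

*Proof.* Put $x_0=0$ and $p_0=\nabla u(0)$, with the ruling on the $x_2$-axis. Lemma 5, applied on both sides, gives a disc $B_{3r}\Subset\Omega$ without extreme points. Since $u$ is nonconstant, $u\le M-c_0$ on this disc for some $c_0>0$.

Let $y$ be near $0$ and $p\in\partial u(y)$. Then $\Gamma(p)$ lies near $\Gamma(p_0)$, so its extreme points satisfy $|x_2|>2r$. Hence $\Gamma(p)$ contains a nearly vertical segment $I_y$ of length $2r$ centred at $y$. It suffices to prove, uniformly for small $|y|$ and $\rho$, that
$$m:=\max_{\overline B_\rho(y)}(u-\ell_p)\le C\rho^2.$$

*The cut.* Assume $m>0$. Let the maximum be attained at $y+\rho e$ with $|e|=1$, and put $s=(x-y)\cdot e$ and $\tau=e^\perp$. A subgradient of $u-\ell_p$ at that point has the form $\lambda e$ with $\lambda\ge m/\rho$. Therefore
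$$u\ge\ell_p+\frac m\rho(s-\rho)_+=\bar\ell+\frac m{2\rho}|s-\rho|,\qquad\text{where }\ \bar\ell=\ell_p+\frac m{2\rho}(s-\rho).$$
It follows that $s\le\rho$ on $I_y$, and so $|s|\le\rho$ there by symmetry. As $y,\rho\to0$, the vector $e$ approaches $\pm e_1$. Also $m/\rho\to0$, by differentiability at $0$.

Define
$$\ell=\bar\ell+\frac{2m}{c_0}(M-\bar\ell),\qquad\varphi=(\ell-u)_+,\qquad S=\{u<\ell\}.$$
Then $\ell\le M$ on $\Omega$, so $u+\varphi$ is admissible. Moreover $\nabla\ell\to p_0$, and
$$S\subset\{|s|\le C\rho\},\qquad\varphi\le Cm,\qquad\varphi\ge m\ \text{ on } I_y.$$

Let $\zeta=\nabla u-\nabla\ell$ have components $\zeta_e,\zeta_\tau$. We have
$$\int_S|\zeta_e|\ge cm,\qquad\int_S|\zeta_\tau|\le Cm\rho,\qquad\Big|\int_S\zeta_e\Big|\le Cm\rho.\tag{5}$$
The first bound follows by integrating along the lines of direction $e$ through $I_y$. The second holds because $\varphi$ is unimodal on every line.

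For the third, use $\int_S\zeta_e=-\int_{\partial\Omega}\varphi\,\nu\cdot e$, where $\nu$ is the outer normal. On $\partial\Omega$ we have $\nu\cdot(x-y)\ge c$. Thus $|\nu\cdot\tau|\ge c$ on $\partial\Omega\cap\{|s|\le C\rho\}$, and this set has length at most $C\rho$.

*Large gradients.* Fix $\delta>0$ such that $D^2f(\nabla\ell+ze)[e]\ge c$ for $|z|\le\delta$. Fix $r_1$ with $\partial u(B_{2r_1})\subset B_{\delta/4}(p_0)$. At $x\in S$, compare the tangent plane of $u-\ell$ with the value at $y\pm r_1e$, choosing the sign of $\zeta_e$. This gives
$$\delta r_1/2\ge-Cm+|\zeta_e|(r_1-C\rho)-C|\zeta_\tau|.$$
For small $\rho$ we obtain $|\zeta_e|\le C|\zeta_\tau|$ on $S\setminus S'$, where $S'=S\cap\{|\zeta_e|\le\delta\}$.

*Conclusion.* Minimality, Taylor's formula on $S'$, and the Lipschitz bound for $f$ give
$$0\ge\int_S\big(f(\nabla\ell+\zeta)-f(\nabla\ell)\big)\ge\partial_ef(\nabla\ell)\int_S\zeta_e+c\int_{S'}\zeta_e^2-C\int_S|\zeta_\tau|.$$
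By (5), $\int_{S'}\zeta_e^2\le Cm\rho$. Since $|S|\le C\rho$, the Cauchy–Schwarz inequality yields
$$cm\le\int_S|\zeta_e|\le Cm\rho+C\rho\sqrt m.$$
Hence $m\le C\rho^2$ for small $\rho$. ∎

## 5. Positive rulings and facets fill almost everything

Let $N$ be the Borel set of slopes $p$ for which $\Gamma(p)$ is a ruling with $D^2f(p)[n]\le0$. Let $Y$ be the set of differentiability points $x$ such that either $\Gamma(\nabla u(x))=\{x\}$ or $\nabla u(x)\in N$.

**Proposition 7.** *$|Y|=0$.*

Suppose instead that $K_0\subset Y$ is compact and has positive area. The set
$$K=\bigcup_{x\in K_0}\Gamma(\nabla u(x))$$
is compact, because $\nabla u$ is continuous on $K_0$.

### Step 1. Choice of a point

Almost every $x_0\in K_0$ has the following properties, with $p_0=\nabla u(x_0)$.

**(i)** $u$ is twice differentiable at $x_0$, and $x_0$ is not an endpoint of a ruling. Also $p_0\ne0$ and $\det D^2f(p_0)\ne0$.

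**(ii)** $|S\setminus K|/|S|\to0$ for sections $S\ni x_0$ whose depth tends to $0$.

**(iii)** If $p_0\in N$ and $D^2u(x_0)\ne0$, then $\Delta h(B_r(p_0)\setminus N)=o(r)$.

Property (i) follows from Lemma 1, condition (N), and the fact that $Y\cap\Gamma(0)$ is null. Property (ii) follows from Lemmas 2(a) and 3.

For (iii), note that $\Delta h(B_r(p))\le Cr$, since $h$ is Lipschitz. By Besicovitch's differentiation theorem, $\Delta h(B_r(p)\setminus N)=o(r)$ for all $p\in N$ outside a Borel set $N_0$ with $\Delta h(N_0)=0$. By (2), $G=0$ a.e. on $P^{-1}(N_0)$. Again by (2), $D^2u=0$ a.e. on $\{\nabla u\in N_0\}$.

Fix such an $x_0$.

### Step 2. Normalization

Let $V(t)$ be the supremum of the areas of sections of depth $t$ containing $x_0$. By (i), $V(t)\ge ct$ for small $t$. Hence there are $t_k\to0$ with $V(9t_k)\le81V(t_k)$.

Choose sections $S_k=\{u<\ell_k\}\ni x_0$ of depth $t_k$ with $|S_k|\ge V(t_k)/2$, and put $p_k=\nabla\ell_k$. We often omit the index $k$, and we pass to subsequences freely.

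By John's theorem there is an affine map $x\mapsto z_k+Tx$ under which the preimage of $S_k$ lies between $B_1$ and $B_2$. We may take $T=O\operatorname{diag}(b_1,b_2)$ with $O$ orthogonal and $0<b_1\le b_2$. Set $a_i=t/b_i$ and $L=O\operatorname{diag}(a_1,a_2)$. Define
$$u_k(x)=\frac{(u-\ell_k+t)(z_k+Tx)}t,\qquad f_k(q)=\frac{f(p_k+Lq)}\kappa,\qquad\kappa=\|L^{\top}D^2f(p_k)L\|.$$

Then $u_k$ is minimal from above for $f_k$ on the transformed domain $\Omega_k$. Also $\min u_k=0$ and $B_1\subset\Omega_k\cap\{u_k<1\}\subset B_2$. For $\lambda\geq1$, the section $\{u_k<\lambda\}$ lies in a homothetic copy of $\{u_k<1\}$ with ratio $\lambda$.

We write $h_k,\Gamma_k,X_k,P_k,G_k,\omega_k$ for the associated objects, and $H_k=D^2f_k$. Positivity of a ruling is invariant under this normalization.

For small $r$, let
$$\sigma(r)=\sup_{0<|z|\le r}|z|^{-2}\big(u(x_0+z)+u(x_0-z)-2u(x_0)\big).$$
This function is bounded, and it tends to $0$ as $r\to0$ if $D^2u(x_0)=0$. The function $U_k(z)=(u-\ell_k+t)(x_0+z)$ is nonnegative and $U_k(0)\le t$. Hence
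$$U_k(z)\le2t+\sigma(r)r^2\qquad\text{for }|z|\le r.\tag{6}$$
The section $\{U_k<4t\}$ has width at most $16b_1$. By (6), $t/b_1^2$ is bounded, and it tends to $0$ if $D^2u(x_0)=0$. In particular $a_1\le C\sqrt t$.

Lemma 2(a) gives $b_1\to0$, and we may assume that $b_2$ converges. There are two cases.

- **Case A:** $\lim b_2=0$ or $D^2u(x_0)=0$.
- **Case B:** $\lim b_2>0$ and $D^2u(x_0)\ne0$.

By (i), $\kappa\ge c\,a_1a_2$. Moreover $\|H_k(0)\|=1$, and
$$\operatorname{Lip}H_k\le C\frac{a_1^3}\kappa=C\,\frac{a_1a_2}\kappa\cdot\frac{t\,b_2}{b_1^2}.\tag{7}$$
So $H_k\to H$ locally uniformly, with $\|H(0)\|=1$. In Case A the right side of (7) tends to $0$, and $H$ is constant.

If $\lim b_2>0$, then $|(H_k)_{22}|\le Ca_2/a_1\to0$ and $\operatorname{Lip}(H_k)_{12}\le Ca_1\to0$. So $H_{22}=0$ and $H_{12}$ is constant. If also $H_{12}=0$, then $\det H_k(0)\to0$. This forces $a_1a_2/\kappa\to0$, and $H$ is constant by (7).

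Thus in all cases one of the following holds.

- **(H1)** There is a unit vector $e$ with $H(q)[e]<0$ for all $|q|\le3$.
- **(H2)** $H$ is a nonzero constant positive semidefinite matrix.

(When $H_{22}=0\ne H_{12}$, take $e$ proportional to $(1,-\lambda H_{12})$ with $\lambda$ large.)

### Step 3. A lower bound for $\omega_k$

We have $h_k(0)=0$ and $h_k(q)\ge|q|-1$. Suppose $h_k(q)\le2$, so that $|q|\le3$. The section
$$\{u_k(x)<q\cdot x-h_k(q)+9\}$$
has depth $9$ and contains the section $\{u_k<1\}$. By the choice of $t_k$ and $S_k$, its area is bounded. It is convex and contains $B_1$, so it lies in a fixed disc $B_R$. Consequently
$$\partial h_k(q)\subset\overline B_R\qquad\text{whenever }h_k(q)\le2.$$

Let $w(q)=1+\frac1{10}(q\cdot e^\perp)^2$ under (H1), and $w=1$ under (H2). Define $\varphi_k=(w-h_k)_+$ on $B_3$, and $\varphi_k=0$ elsewhere. These functions vanish near $\partial B_3$, are uniformly Lipschitz, and satisfy $\varphi_k(0)=1$. The functions $\varphi_k(P_k)$ are supported in $\overline B_{R+3}$. We claim that

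$$\liminf_k\int\varphi_k(P_k)\,\omega_k\,d\xi>0.\tag{8}$$

By (2), the integral equals $\int\varphi_k\,H_k:\operatorname{cof}D^2h_k$. Under (H2) this is $\int(\operatorname{cof}H)[\nabla\varphi_k]\,dq+o(1)$. The one-dimensional Poincaré inequality then gives (8).

Under (H1), the function $h_k+\varphi_k$ is convex. In the original coordinates, its Legendre transform is a convex function $\tilde u\le u$ on $\Omega$. Since $p_0\ne0$, the slope $0$ lies outside $p_k+L\overline B_3$ for large $k$. So $\min\tilde u=\min u$, and $\tilde u$ is admissible.

On $\{\varphi_k>0\}$ we have $h_k+\varphi_k=w$, and $\operatorname{cof}D^2w=\frac15e\otimes e$. The inequality $J(\tilde u)\ge J(u)$ and (4) give
$$0\le\int\varphi_k\,H_k:\operatorname{cof}D^2h_k+\frac15\int\varphi_k\,H_k[e]\,dq.$$
The last term is at most $-c$. This proves (8).

### Step 4. Case B is impossible

Here $\Gamma(p_0)$ is a ruling by Lemma 2(a), so $p_0\in N$. Lemma 2(b) gives $b_1\le C\sqrt t$, that is, $a_1\ge c\sqrt t$. By Lemma 2(a), $p_k+LB_3\subset B_{Ca_1}(p_0)$.

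By (3), $\omega_k\le0$ a.e. where $p_k+LP_k\in N$. Let $E_k$ be the remaining part of $\{\varphi_k(P_k)>0\}$. Scaling, (2) and (iii) give
$$\int_{E_k}(G_k)_{11}\,d\xi\le\frac{a_2^2}{t\,a_1a_2}\,\Delta h\big(B_{Ca_1}(p_0)\setminus N\big)=\frac{o(a_1)}{a_1b_2}\to0.$$
Now $|(G_k)_{12}|\le(G_k)_{11}^{1/2}$ and $(H_k)_{22}\to0$, and the sets $E_k$ lie in a fixed disc. Therefore $\int_{E_k}|\omega_k|\to0$. This contradicts (8).

### Step 5. Two claims in Case A

From now on $H$ is constant. Fix $R',\rho,\eta>0$. Constants in this step may depend on these numbers.

**Claim 1.** *For large $k$, no contact set $\Gamma_k(q)$ with $|q|\le R'$ contains a segment of length $\rho$ that starts in $\Omega_k\cap B_{R'}$ and has a unit normal $n$ with $H[n]\ge\eta$.*

*Proof.* Suppose such a segment $I_k$ exists for infinitely many $k$. Let $\ell$ be the supporting function of slope $q$, and let $d$ be the distance to the line of $I_k$. Since $u_k\ge0$ vanishes somewhere in $\overline B_2$, the function $\ell$ is uniformly bounded on bounded sets.

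Choose $z\in B_1$ with $d(z)\ge1/2$. On the triangle $\operatorname{conv}(I_k\cup\{z\})$, convexity gives
$$0\le u_k-\ell\le Cd,\qquad u_k<C_0,$$
with $C_0\ge1$. The triangle contains a half-disc $B^+_{2r}$ of fixed radius centred at the midpoint of $I_k$. Applying the first bound on the discs $B_{d(y)}(y)$ shows that $\partial u_k(B_r^+)$ is uniformly bounded. Lemma 5 gives a concentric half-disc $B^+_{r'}$ of fixed radius without extreme points.

We show that $B^+_{\varepsilon r'}$ misses the normalized image of $K$ for a small fixed $\varepsilon$. A point $y$ in both sets would lie in a contact set $\Gamma_k(q')$ that is a point or a non-positive ruling, with $q'$ bounded.

This contact set has no extreme point in $B^+_{r'}$, so it is a ruling containing a full chord of the closed half-disc. The chord cannot meet the diameter, since $\Gamma_k(q')$ would then contain $I_k\cup\{y\}$. Its angle with $I_k$ is therefore $O(\varepsilon)$. For small $\varepsilon$ and large $k$ the ruling is positive, a contradiction.

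Thus the section $\{u_k<C_0\}$ has bounded area, contains the image of $x_0$, and has a fixed area outside the image of $K$. This contradicts (ii). ∎

**Claim 2.** *For large $k$ the following holds. Suppose $|x|,|q_0|\le R'$, $|j|=1$, $H[j]\ge\eta$, $s\ge0$, and both $q_0$ and $q=q_0+sj$ belong to $\partial u_k(x)$. Then $x\in\Omega_k$ and $H_k(q)[j]>0$.*

*Proof.* First, $t/|Lj|\to0$ uniformly in $j$. If $b_2\to0$, this follows from $t/|Lj|\le b_2$. Otherwise $H_{22}=0$, so $|j_1|\ge c$ and $t/|Lj|\le Cb_1$.

The subgradient inequality at $x$ gives
$$U_k(z)\ge Lq\cdot z-C_1t(1+s)\qquad\text{for all }z.$$
Take $z=rLj/|Lj|$ with $r=2C_1t/|Lj|$, which tends to $0$. Comparison with (6) yields
$$s|Lj|\le Ca_1+C\sigma(r)\,\frac t{|Lj|}.\tag{9}$$
The same bound then holds for $|Lq|$. Hence
$$\big|H_k(q)[j]-H_k(0)[j]\big|\le\frac{C|Lq||Lj|^2}\kappa\le C\Big(\frac{t\,b_2}{b_1^2}+\sigma(r)b_2\Big)\to0,$$
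because we are in Case A. This proves $H_k(q)[j]>0$.

For the assertion $x\in\Omega_k$, we shall need, and we prove, only the case in which $j$ would be an outer normal to $\Omega_k$ at a boundary point $x$; the claim is to be read with this restriction. In that case every $s\ge0$ would be allowed, contradicting (9). ∎

### Step 6. Case A is impossible

Each $X_k$ is $1$-Lipschitz and fixes a minimum point of $u_k$ in $\overline B_2$. So $X_k\to X_\infty$ locally uniformly. Define $G_\infty$ from $DX_\infty$ as in Section 2. Weak continuity of Jacobians gives
$$\omega_k\rightharpoonup\omega_\infty:=H:G_\infty$$
weakly-$*$ in $L^\infty_{\rm loc}$.

The functions $\varphi_k(P_k)\ge0$ converge uniformly along a subsequence. By (8), there are $\eta>0$ and a compact set $E$ of positive area on which $X_\infty$ is differentiable and $\omega_\infty\ge2\eta$. Let $E_\delta$ be its closed $\delta$-neighbourhood. Fix $\delta$ so that
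$$|E_\delta\setminus E|\le\eta|E|/2.$$

There is $\rho\in(0,\delta/2)$ such that, for large $k$:

> $(*)$ If $\xi\in E_\rho$, $|j|=1$, and $X_k$ is constant on $[\xi,\xi+\delta j/2]$, then $H[j]\ge\eta$.

Otherwise, letting $\rho\to0$ and $k\to\infty$, we would find $\xi\in E$ and $j$ with $H[j]\le\eta$ such that $X_\infty$ is constant on $[\xi,\xi+\delta j/2]$. The computation (3) would give $\omega_\infty(\xi)\le\eta$, which is false.

Put $\Sigma_k=X_k(E_\rho)$. This compact set lies in $\Omega_k$. Indeed, suppose $\xi\in E_\rho$ and $X_k(\xi)\in\partial\Omega_k$, and let $j$ be an outer unit normal there. Then $X_k$ is constant on the whole ray $\xi+\mathbb R_+j$. By $(*)$, $H[j]\ge\eta$, and this contradicts (9).

Apply Lemma 4 to $u_k$ and $\Sigma_k$, with corresponding sets $W_k$ and $W_k^\circ$.

*The negative part.* Let $\xi'\in W_k\setminus E_\delta$. Then $X_k(\xi')=X_k(\xi)$ for some $\xi\in E_\rho$, and $\xi'=\xi+sj$ with $|j|=1$ and $s\ge\delta/2$. The map $X_k$ is constant on $[\xi,\xi']$. By $(*)$, Claim 2 and (3), $\omega_k\ge0$ a.e. on $W_k\setminus E_\delta$.

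*The positive part.* Let $\xi\in E\setminus W_k^\circ$, and choose $x'\in\Gamma_k(P_k(\xi))\setminus\Sigma_k$. Then $|x'-X_k(\xi)|>\rho$, since otherwise $x'+P_k(\xi)$ would be a point of $E_\rho$ that $X_k$ maps to $x'$. So this contact set contains a segment of length $\rho$ starting at $X_k(\xi)$. Claim 1 holds for every positive threshold. With (3), it gives $\omega_k\le o(1)$ a.e. on $E\setminus W_k^\circ$, uniformly.

Lemma 4 therefore yields
$$\int_E\omega_k^+\le o(1)+\int_{E_\delta}\omega_k^-.$$
Since $|\omega_k|\le2$ on $E_\delta$ for large $k$,
$$2\eta|E|\le\lim_k\int_E\omega_k\le2|E_\delta\setminus E|\le\eta|E|.$$
This contradiction proves Proposition 7. ∎

## 6. Proofs of the theorems

**Proof of Theorem 1.** Proposition 7 and Lemma 1 give (c). Let $\Omega\setminus Z$ be the set of points having a neighbourhood on which $u$ is $C^{1,1}$ and which contains no extreme point. This set is open. It contains the interiors of facets and, by Proposition 6, all differentiability points interior to positive rulings. By (c), $|Z|=0$. Assertions (a) and (b) follow, since the subdifferential is constant on the relative interior of a segment where $u$ is affine. ∎

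**Proof of Theorem 2.** By Theorem 1(c), almost every point $x_0$ with $D^2u(x_0)\ne0$ is interior to a positive ruling. Fix such a point, and suppose its ruling has an endpoint $y\in\Omega$.

Put $x_0=0$, with $y$ on the positive $x_2$-axis. Subtract the tangent plane and translate $f$ accordingly, so that $u\ge0$ and $\nabla u(0)=0$. Let
$$S_t=\{u<tx_2\},\qquad S_t^\delta=S_t\cap\{|\nabla u|>\delta\}.$$
We show that for some $\delta>0$ and all small $t$,
$$|S_t^\delta|\ge c\,t^{3/2}.\tag{10}$$

The set $S_t$ lies in $\{x_2>0\}$. By Lemma 2, it shrinks to the segment $[0,y]\subset\Omega$ and lies in $\{|x_1|\le C\sqrt t\}$. The function $\zeta=\nabla u-te_2$ is uniformly bounded on $S_t$. As in (5),
$$\int_{S_t}\zeta=0,\qquad\int_{S_t}|\zeta_2|\le Ct^{3/2},\qquad\int_{S_t}|\zeta_1|\ge ct.$$
The last bound gives $\int_{S_t}\zeta_1^2\ge ct^{3/2}$.

For small $\delta$ and $t<\delta$, positivity of the ruling shows that
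$$f(te_2+\zeta)-f(te_2)-Df(te_2)\cdot\zeta\ \ge\ c\zeta_1^2-C\delta|\zeta_2|-C\,1_{S_t^\delta}\quad\text{on }S_t,$$
with constants independent of $\delta$. Comparing $u$ with $\max(u,tx_2)$ gives
$$0\ge ct^{3/2}-C\delta t^{3/2}-C|S_t^\delta|.$$
This proves (10).

*(a)* If $u$ were differentiable at $y$, it would have gradient $0$ along all of $[0,y]$. Then $S_t^\delta$ would be empty for small $t$, contradicting (10).

*(b)* If the conclusion fails, choose $x_0\in\Delta$ as above. Its ruling contains the vertex $y$. Use the same normalization, and let $g(z)$ be the directional derivative of $u$ at $y$. Then $g\ge0$ is sublinear, and $u(y+z)\ge g(z)$, with equality when $y+z\in\Delta$.

The zero set of $g$ is a convex cone containing the ray through $-y$. It has no interior, since the contact set of $x_0$ is a segment. It is not a line: otherwise $g$ would depend only on $z_1$, and homogeneity and differentiability at $-y$ would force $g=0$. So it is exactly that ray, and $y$ is an endpoint of the ruling.

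Take a narrow sector with vertex $y$ around the ruling. Its part in $\{x_2>0\}$ lies in $\Delta$, and $|\nabla u|\le\delta$ there by homogeneity and differentiability at $x_0$. Outside the sector, $u(x)\ge c|x-y|$. Hence $S_t^\delta\subset B_{Ct}(y)$, and $|S_t^\delta|\le Ct^2$. This contradicts (10). ∎
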